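\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{recall}[subsubsection]{Recall}
\numberwithin{equation}{subsubsection}

\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\GGL}{\mathbf{GGL}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
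\newcommand{\one}{\mathbf{1}}
\newcommand{\pur}{\mathfrak{p}}

\title{Algebraic $G$-theory as a Borel-Moore theory, via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jin's theorem that algebraic $G$-theory is represented by motivic spectra stable under exceptional inverse image, and that over a regular base it is the Borel-Moore theory of algebraic $K$-theory, proper push-forwards and lci pull-backs included. Smooth morphisms are handled through their diagonals, so that only closed immersions have to be examined.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection{}
For a noetherian scheme $X$, let $D(X)$ be the derived $\infty$-category of complexes with quasi-coherent cohomology. It contains the subcategories $\Perf(X)$ of perfect complexes and $\Coh(X)$ of complexes with bounded coherent cohomology, whose nonconnective $K$-theory spectra we denote by $K(X)$ and $G(X)$. The negative homotopy groups of $G(X)$ vanish (\cite[Theorem 7]{Sch}), so this is the $G$-theory of Quillen and Thomason. We need the following classical facts about it.

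\begin{recall}[Coherent complexes and $G$-theory]
\label{G-facts}
\leavevmode
\begin{enumerate}
\item \label{G-func}
The derived functor $f^*$ preserves $\Coh$ if $f$ has finite Tor-dimension, and $f_*$ preserves $\Coh$ if $f$ is proper. These functors induce the pull-back and the push-forward of $G$-theory (\cite[3.14, 3.16]{TT}). On $D(-)$, direct images satisfy the projection formula and Tor-independent base change (\cite[3.9.4, 3.10.3]{Lip}).
\item \label{G-loc}
For a closed subscheme $Z\subset X$, push-forward and restriction form a fiber sequence $G(Z)\to G(X)\to G(X-Z)$ (\cite[\S7, 3.2]{Qui}).
\item \label{G-htp}
The pull-back $G(X)\to G(\A^1_X)$ is invertible (\cite[\S7, 4.1]{Qui}).
\item \label{G-reg}
If $X$ is regular, then $\Perf(X)=\Coh(X)$ (\cite[3.21]{TT}).
\end{enumerate}
\end{recall}

\subsubsection{}
These are the formal properties of a Borel-Moore homology, and Jin \cite{Jin} turned the analogy into a theorem in motivic homotopy theory. His result enters the singular Riemann-Roch theorem of \cite{Deg} and the recent work \cite{Tay} on motivic Borel-Moore homology. Our purpose is to give a simpler proof of it, in the same generality. We state it in three parts.

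\begin{theorem}[see Corollary~\ref{rep}]
\label{thm-rep}
Over any noetherian scheme $X$, the $G$-theory of smooth $X$-schemes is represented by an object of $\mathbf{H}_\bullet(X)$, and by a $\KGL_X$-module $\GGL_X$ in $\SH(X)$.
\end{theorem}

\begin{theorem}[see Propositions~\ref{glue}, \ref{invertible} and~\ref{gysin}]
\label{thm-shriek}
For separated morphisms of finite type $f:Y\to X$ between noetherian schemes there are canonical isomorphisms
\[
\psi_f:\GGL_Y\xrightarrow{\ \sim\ }f^!\GGL_X,
\]
compatible with composition. For $f$ proper, $\psi_f$ is adjoint to the push-forward of coherent complexes. For $f$ lci, $\psi_f$ identifies the purity transformation $f^*\GGL_X\to f^!\GGL_X$ with the pull-back of coherent complexes.
\end{theorem}

\begin{theorem}[see Corollary~\ref{BM}]
\label{thm-BM}
Let $S$ be a regular noetherian scheme. On separated $S$-schemes $X$ of finite type there are isomorphisms
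\[
G_{n-2m}(X)\simeq\KGL^{BM}_{n,m}(X/S)\qquad(n,m\in\mathbb{Z})
\]
which commute with proper push-forwards and carry lci pull-backs to Gysin morphisms.
\end{theorem}

\subsubsection{}
For a closed immersion, the invertibility of $\psi_f$ is Quillen's localization theorem. The difficulty lies with smooth morphisms. In \cite[\S3.1]{Jin} invertibility is obtained by computing the motivic trace of a projective space. In \cite[\S3.2]{Jin} a second family of isomorphisms, built from purity, is compared with $\psi$, successively for sections, for quasi-projective morphisms, and in general by noetherian induction. In \cite[\S3.3]{Jin} the Gysin morphisms of regular immersions are computed from boundary maps and a double deformation space.

We need none of these steps. Let $f:Y\to X$ be smooth, with projections $p_1,p_2:Y\times_XY\to Y$ and diagonal $\delta$. The morphism $p_1$ is a base change of $f$, and $p_1\delta=\id$. Hence the case of closed immersions shows that $\delta^!p_2^*\psi_f$ is invertible. The functor $\delta^!p_2^*$ is an equivalence, so $\psi_f$ is invertible. The same square reduces the comparison of pull-backs for $f$ to the comparison for $\delta$, in one line. For a regular immersion, a single $\A^1$-homotopy then leads to the zero section of a vector bundle, where the comparison is the formula $s_*s^*F\simeq s_*\cO\otimes F$. This formula also gives Bott periodicity, so the projective bundle formula for $G$-theory is not used either.

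\subsubsection{}
We keep from \cite{Jin} the treatment of closed immersions by localization, and the definition of $\psi_f$ by Deligne's gluing method \cite[XVII]{SGA4}; both are proved again below. The description of $\KGL$-modules as periodic presheaves, which replaces the strict models of \cite{Jin}, comes from Cisinski \cite{Cis} and Hoyois \cite{Hoy2}. Hoyois also identifies the Borel-Moore theory of $\KGL$ with $G$-theory in the quasi-projective case over a regular base, equivariantly as well.

Restriction to the diagonal is an old device. Verdier \cite{Ver} used it to compute $f^!$ in coherent duality, it underlies the purity isomorphism of \cite{Ayo}, and it serves in \cite{Low} to compare traces of smooth projective morphisms. Comparing Gysin maps by deformation to the normal bundle is the method of \cite{BFM} and of Panin and Smirnov \cite{Pan}. Our contribution is to apply these two devices directly to the maps $\psi_f$.

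\subsubsection*{\bf Notations and Conventions}
\begin{enumerate}
\item Schemes are noetherian, and morphisms of schemes are separated and of finite type. An \emph{lci} morphism is a regular closed immersion followed by a smooth morphism; it has finite Tor-dimension. Every morphism in the category $Sm_X$ of smooth $X$-schemes is lci, as one sees from its graph.
\item We use the $\infty$-categories $\mathbf{H}_\bullet(X)$ and $\SH(X)$ of \cite[Appendix C]{Hoy1}, which in finite Krull dimension are those of Morel and Voevodsky. Equalities of maps are meant in the homotopy category, whose Hom-sets are written $[-,-]$.
\item The spectrum $\KGL$ carries its standard orientation (see~\ref{orientation}).
\item The symbol $\Delta$ always refers to a Cartesian square labelled as follows:
\[
\xymatrix@=16pt{
Y' \ar[r]^-{g'} \ar[d]_-{f'} \ar@{}[rd]|{\Delta} & Y \ar[d]^-{f}\\
X' \ar[r]_-{g} & X.
}
\]
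\end{enumerate}

\section{Representability of $G$-theory}
\label{sec-rep}
We first describe $\KGL$-modules in terms of presheaves, and then check that $G$-theory is such a presheaf.

\subsection{Modules over $K$-theory}

\subsubsection{}
Nonconnective $K$-theory is a lax symmetric monoidal functor (\cite{BGT}), so $K$ is a presheaf of $E_\infty$-rings on $Sm_X$. Let $\cP(X)$ be the $\infty$-category of presheaves of $K$-modules on $Sm_X$. For $f:Y\to X$ and $U\in Sm_X$, write $U_Y=U\times_XY$. The functor $f_*:\cP(Y)\to\cP(X)$ is defined by $(f_*M)(U)=M(U_Y)$. If $f$ is smooth, its left adjoint $f^*$ is restriction along $Sm_Y\to Sm_X$.

\subsubsection{}
\label{supports}
Let $Z\subset X$ be closed, with open complement $j$. For $M\in\cP(X)$, let $\Gamma_ZM$ be the fiber of $M\to j_*j^*M$. By adjunction,
\begin{equation}
\label{lift}
\text{if $j^*N=0$, every map $N\to M$ lifts uniquely to $\Gamma_ZM$.}
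\end{equation}
In particular the action map $\Gamma_ZK\otimes_KM\to M$ lifts to $\Gamma_ZM$. Every class in $K_0(X\text{ on }Z)=\pi_0\Gamma_ZK(X)$ thus defines a \emph{multiplication} map $M\to\Gamma_ZM$. If $i:Z\to X$ is a regular closed immersion, the perfect complex $i_*\cO_Z$ gives such a class $[\cO_Z]$.

The class of the origin in $\A^1$ is the Bott class $\beta$. We view it as a map $K\otimes T\to K$, where $T=\A^1/\mathbb{G}_m$. A module $M$ is \emph{periodic} if $\beta$ induces an isomorphism $M\to\underline{Hom}(T,M)$, that is, if for every $U\in Sm_X$ the composite
\begin{equation}
\label{bott}
M(U)\longrightarrow M(\A^1_U)\xrightarrow{\ \beta\ }\operatorname{fib}\big(M(\A^1_U)\to M(\mathbb{G}_{m,U})\big)
\end{equation}
is invertible.

\begin{recall}[$\KGL$-modules]
\label{modules}
Let $\cD(X)$ be the $\infty$-category of $\KGL_X$-modules in $\SH(X)$, with unit $\one_X=\KGL_X$. Sending $M$ to the presheaf of mapping spectra $U\mapsto\operatorname{map}(\Sigma^\infty U_+,M)$ identifies $\cD(X)$ with the full subcategory of $\cP(X)$ of modules which satisfy Nisnevich excision, are $\A^1$-invariant and are periodic. The unit corresponds to homotopy $K$-theory $KH$.

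This is an instance of the following formal fact \cite[Proposition 3.2]{Hoy2}: given a map $x\to\one$ in a presentably symmetric monoidal $\infty$-category $\mathcal{C}$, the right adjoint $\mathcal{C}[x^{-1}]\to\mathcal{C}$ restricts to an equivalence between the subcategories of periodic objects. (Both are obtained from $\mathcal{C}$ by universally inverting the map.) Take for $\mathcal{C}$ the excisive and $\A^1$-invariant objects of $\cP(X)$, which are the $KH$-modules in motivic $S^1$-spectra, and take the map $\beta$. Then $\mathcal{C}[T^{-1}]$ consists of the $\Sigma_T^\infty KH$-modules in $\SH(X)$, and the periodic ones are the modules over $(\Sigma_T^\infty KH)[\beta^{-1}]=\KGL_X$ (\cite{Cis}, \cite[\S5]{Hoy2}).

The localization $\cP(X)\to\cD(X)$ is symmetric monoidal and commutes with $f^*$ and, for smooth $f$, with $f_\#$. So the inclusion $\cD(X)\subset\cP(X)$ is lax monoidal and commutes with $f_*$, with $f^*$ for smooth $f$, and with $\Gamma_Z$. For $f$ not smooth, $f^*$ applied to a module will always mean the inverse image in $\cD$.
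\end{recall}

\subsection{The $G$-theory module}

\begin{definition}
Since morphisms in $Sm_X$ have finite Tor-dimension, $\Coh$ is a presheaf of $\Perf$-modules on $Sm_X$. We denote its $K$-theory by $G_X\in\cP(X)$, so that $G_X(U)=G(U)$.
\end{definition}

\begin{lemma}
\label{functoriality}
For $f:Y\to X$, pull-back and push-forward define maps in $\cP(X)$
\[
\tilde\chi_f:G_X\to f_*G_Y\quad\text{($f$ of finite Tor-dimension)},\qquad
\phi_f:f_*G_Y\to G_X\quad\text{($f$ proper)}.
\]
Both respect identities and composition. If $\Delta$ is Tor-independent, $f$ is proper and $g,g'$ have finite Tor-dimension, then
\begin{equation}
\label{bc-coh}
\tilde\chi_g\circ\phi_f=g_*\phi_{f'}\circ f_*\tilde\chi_{g'}.
\end{equation}
\end{lemma}

\begin{proof}
For an $X$-scheme $Y$, let $\cQ_Y$ be the presheaf $U\mapsto D(U_Y)$ on $Sm_X$. It is a module over $\cQ_X$, and an $X$-morphism $h:Z\to Y$ gives a $\cQ_X$-linear map $h^*:\cQ_Y\to\cQ_Z$. On each $U$ this functor has a right adjoint. These right adjoints commute with the action of $\cQ_X$ by the projection formula. They commute with restriction along $V\to U$ by base change: $V_Y$ and $U_Z$ are Tor-independent over $U_Y$, because $U$ and $V$ are flat over $X$. Hence they form a right adjoint $h_*$ of $h^*$ among presheaves of $\cQ_X$-modules (\cite[\S7.3.2]{HA}).

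Restricting to coherent complexes and applying $K$ gives $\tilde\chi$ and $\phi$. Adjoints compose, and are preserved by restriction of the site and of scalars, which gives the compatibility with composition. Finally, the exchange map $g^*f_*\to f'_*g'^*$ is a transformation between $\cQ_X$-linear maps $\cQ_Y\to\cQ_{X'}$. It is invertible because $\Delta\times_XU$ is Tor-independent for every $U\in Sm_X$. This gives~\eqref{bc-coh}.
\end{proof}

\begin{lemma}
\label{closed}
Let $i:Z\to X$ be a closed immersion.
\begin{enumerate}
\item The unique lift $i_*G_Z\to\Gamma_ZG_X$ of $\phi_i$ is an isomorphism.
\item If $i$ is regular, the composite $G_X\xrightarrow{\tilde\chi_i}i_*G_Z\simeq\Gamma_ZG_X$ is multiplication by $[\cO_Z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluated on $U\in Sm_X$, the first claim is Recall~\ref{G-facts}\,\eqref{G-loc} for $U_Z\subset U$.

For the second, let $\Perf_Z\subset\Perf$ and $\Coh_Z\subset\Coh$ be the subpresheaves of complexes supported over $Z$. The endomorphism $i_*i^*$ of $\cQ_X$ is $\cQ_X$-linear, so it is the tensor product with $i_*\cO_Z$. The composite in question is therefore
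\[
G_X\xrightarrow{[\cO_Z]\otimes1}K(\Perf_Z)\otimes_KG_X\longrightarrow K(\Coh_Z)\longrightarrow\Gamma_ZG_X.
\]
The last two arrows compose to a lift of the action map. By~\eqref{lift}, this lift agrees with the one through $\Gamma_ZK\otimes_KG_X$ which defines multiplication.
\end{proof}

\begin{proposition}
\label{local}
The module $G_X$ belongs to $\cD(X)$. If $X$ is regular, it is the unit $\one_X$.
\end{proposition}

\begin{proof}
We have $G(\emptyset)=0$. Let $V\to U$ be an \'etale map in $Sm_X$ which is an isomorphism over a closed subscheme $Z\subset U$. Lemma~\ref{closed}\,(1) identifies $\Gamma_ZG_U(U)\to\Gamma_ZG_U(V)$ with the isomorphism $G(Z)\to G(V\times_UZ)$, which proves Nisnevich excision. Homotopy invariance is Recall~\ref{G-facts}\,\eqref{G-htp}. By Lemma~\ref{closed} for the zero section of $\A^1_U$, the map~\eqref{bott} is isomorphic to the composite of pull-backs $G(U)\to G(\A^1_U)\to G(U)$, which is the identity. So $G_X$ is periodic.

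If $X$ is regular, then $G_X=K$ by Recall~\ref{G-facts}\,\eqref{G-reg}. Thus the unit of $\cP(X)$ already lies in $\cD(X)$, and is the unit there.
\end{proof}

\begin{corollary}
\label{rep}
Let $\GGL_X\in\SH(X)$ be the spectrum underlying the $\KGL_X$-module $G_X$. Naturally in $U\in Sm_X$, we have
\[
[\Sigma^\infty U_+[n],\GGL_X]_{\SH(X)}\simeq G_n(U)\quad(n\in\mathbb{Z}),
\]
\[
[S^n\wedge U_+,\Omega^\infty G_X]_{\mathbf{H}_\bullet(X)}\simeq G_n(U)\quad(n\geq0).
\]
\end{corollary}

\begin{proof}
The first formula is the identification in Recall~\ref{modules}. The second holds because the presheaf of pointed spaces $\Omega^\infty G_X$ is excisive and $\A^1$-invariant.
\end{proof}

Explicitly, every term of the $T$-spectrum $\GGL_X$ is $\Omega^\infty G_X$ and the bonding maps are given by $\beta$, as in \cite{Jin}. We continue to write $G_X$ for the module.

\section{Functoriality of the $G$-theory spectrum}
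\label{sec-func}
We now work in the categories $\cD(X)$, and prove Theorems~\ref{thm-shriek} and~\ref{thm-BM}.

\subsection{Exceptional inverse images}

\begin{recall}[Six functors]
\label{six}
Since $\KGL$ is stable under base change, $\cD$ inherits the six functors of $\SH$, and forgetting the module structure commutes with $f^*$, $f_*$, $f_!$ and $f^!$ (\cite{Ayo}, \cite[\S\S2.4, 7.2, 13.3]{CD}; see \cite[Appendix C]{Hoy1} and \cite[\S2.1]{DJK} for arbitrary Krull dimension). We have $p_!=p_*$ for $p$ proper and $j^!=j^*$ for $j$ an open immersion, and invertibility of a map can be checked on an open cover. Moreover:
\begin{enumerate}
\item \label{six-ex}
A square $\Delta$ gives a map $\Ex:g'^*f^!\to f'^!g^*$, the mate of the base change isomorphism $f'_!g'^*\simeq g^*f_!$. It is compatible with pasting of squares, and it is invertible if $g$ is smooth. If $f$ is an open immersion, it is the canonical isomorphism $g'^*f^*\simeq f'^*g^*$.
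\item \label{six-loc}
For a closed immersion $i:Z\to X$, the functor $i_*$ is fully faithful and $i_*i^!=\Gamma_Z$.
\item \label{six-htp}
For the projection $\pi:\A^1_X\to X$, the functor $\pi^*$ is fully faithful.
\item \label{six-stab}
For a smooth morphism $q$ with a section $s$, the functor $s^!q^*$ is an equivalence, namely desuspension by the Thom space of the normal bundle of $s$.
\end{enumerate}
\end{recall}

\subsubsection{}
\label{notation}
The maps of Lemma~\ref{functoriality} have adjoints
\[
\chi_f:f^*G_X\to G_Y\quad\text{($f$ of finite Tor-dimension)},\qquad
\psi_f:G_Y\to f^!G_X\quad\text{($f$ proper)}.
\]
If $f$ is smooth, then $\chi_f$ is invertible, since $G_Y$ is the restriction of $G_X$ to $Sm_Y$. By adjunction, and under the same hypotheses, formula~\eqref{bc-coh} becomes
\begin{equation}
\label{bc}
\psi_{f'}\circ\chi_{g'}=f'^!\chi_g\circ\Ex\circ g'^*\psi_f.
\end{equation}

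Given $Z\xrightarrow{h}Y\xrightarrow{f}X$ and maps $a:G_Y\to f^!G_X$ and $b:G_Z\to h^!G_Y$, put $a\cdot b=h^!a\circ b$. Given a square $\Delta$ with $g$ smooth, define the \emph{base change} $a_{X'}:G_{Y'}\to f'^!G_{X'}$ by
\[
a_{X'}=f'^!\chi_g\circ\Ex\circ g'^*a\circ\chi_{g'}^{-1}.
\]
By Recall~\ref{six}\,\eqref{six-ex}, we have $(a\cdot b)_{X'}=a_{X'}\cdot b_{Y'}$, and $a_{X'}$ differs from $g'^*a$ by isomorphisms which do not depend on $a$. In particular, if $g$ is an open immersion through which $f$ factors, then $a$ is determined by $a_{X'}$.

\begin{proposition}
\label{glue}
The maps $\psi_f$ extend uniquely from proper morphisms to all morphisms in such a way that $\psi_j=\chi_j^{-1}$ for open immersions $j$ and $\psi_{fh}=\psi_f\cdot\psi_h$. Formula~\eqref{bc} then holds for every square $\Delta$ with $g$ smooth.
\end{proposition}

\begin{proof}
Write $\theta_j=\chi_j^{-1}$ for an open immersion $j$. By Lemma~\ref{functoriality}, each of the families $(\psi_p)$ and $(\theta_j)$ respects identities, composition and smooth base change. If an open immersion $k$ is proper, then $\psi_k=\theta_k$, since both become the identity after base change along $k$. Next, we have
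\begin{equation}
\label{swap}
\psi_p\cdot\theta_k=\theta_j\cdot\psi_q
\end{equation}
whenever $pk=jq$, with $p,q$ proper and $j,k$ open immersions. Indeed, this can be checked after base change along $j$, so we may assume $j=\id$. Then $k$ is proper, and $\psi_p\cdot\theta_k=\psi_p\cdot\psi_k=\psi_q$.

By Nagata's theorem (\cite{Con}), any $f:Y\to X$ can be written $f=pj$ with $p$ proper and $j$ an open immersion. We must put $\psi_f=\psi_p\cdot\theta_j$. Any two such compactifications are dominated by a third, the schematic closure of $Y$ in their product over $X$. So~\eqref{swap} with $q=\id$ shows that $\psi_f$ is well defined. Given compactifications $f=pj$ and $h=qk$, choose a compactification $jq=\bar q\bar\jmath$. Then
\[
\psi_f\cdot\psi_h=\psi_p\cdot\theta_j\cdot\psi_q\cdot\theta_k
=\psi_p\cdot\psi_{\bar q}\cdot\theta_{\bar\jmath}\cdot\theta_k=\psi_{fh}.
\]
Smooth base change holds for $\psi_f$ because it holds for both factors.
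\end{proof}

\begin{proposition}
\label{invertible}
The map $\psi_f:G_Y\to f^!G_X$ is invertible for every $f:Y\to X$.
\end{proposition}

\begin{proof}
For a closed immersion $i$, the map $i_*\psi_i:i_*G_Z\to i_*i^!G_X=\Gamma_ZG_X$ lifts $\phi_i$. It is invertible by Lemma~\ref{closed}\,(1), hence so is $\psi_i$.

Let $f$ be smooth. Consider the square
\begin{equation}
\label{diagonal}
\begin{gathered}
\xymatrix@=16pt{
Y\times_XY \ar[r]^-{p_2} \ar[d]_-{p_1} & Y \ar[d]^-{f}\\
Y \ar[r]_-{f} & X
}
\end{gathered}
\end{equation}
and the diagonal $\delta:Y\to Y\times_XY$, which is a closed immersion. From $p_1\delta=\id$ we get $\delta^!\psi_{p_1}\circ\psi_\delta=\id$, so $\delta^!\psi_{p_1}$ is invertible. By smooth base change, the arrow $\psi_{p_1}$ is isomorphic to $p_2^*\psi_f$. Thus $\delta^!p_2^*\psi_f$ is invertible. As $\delta^!p_2^*$ is an equivalence by Recall~\ref{six}\,\eqref{six-stab}, so is $\psi_f$.

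In general, cover $Y$ by affine opens $j:V\to Y$, each mapping to an affine open $U\subset X$. Then $fj$ is a closed immersion $V\to\A^n_U$ followed by the smooth morphism $\A^n_U\to X$. So $\psi_{fj}=j^*\psi_f\circ\chi_j^{-1}$ is invertible for each $j$, and therefore $\psi_f$ is invertible.
\end{proof}

\subsection{The lci functoriality}

\subsubsection{}
\label{orientation}
We trivialize Tate twists in $\cD$ by means of $\beta:\one(1)[2]\simeq\one$. The standard orientation of $\KGL$ is then $c_1(L)=1-[L^\vee]$. For this orientation, the Thom class of a vector bundle $N$ over $Z$ is the image in $KH_0(N\text{ on }Z)$ of the class $[\cO_Z]$ of the zero section.\footnote{The group $KH_0(N\text{ on }Z)$ injects into $KH_0$ of the projective completion of $N$, where the Thom class is the top Chern class of the universal quotient bundle $Q$. By the splitting principle this is $\sum(-1)^l[\wedge^lQ^\vee]$. The zero section is cut out by a regular section of $Q$, so the Koszul resolution identifies this sum with $[\cO_Z]$.}

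\begin{recall}[Fundamental classes]
\label{fundamental}
Gysin morphisms are defined by the fundamental classes of \cite[Theorem 3.3.2 and \S4]{DJK}, constructed for oriented spectra in \cite{Deg}. After using the orientation to remove the twist, the fundamental class of an lci morphism $f:Y\to X$ is a map $\eta_f:\one_Y\to f^!\one_X$ in $\cD(Y)$. It defines the \emph{purity transformation}
\[
\pur_f:f^*M\xrightarrow{\eta_f\otimes1}f^!\one_X\otimes f^*M\longrightarrow f^!M\qquad(M\in\cD(X)),
\]
where the last arrow is adjoint to $f_!(f^!\one_X\otimes f^*M)\simeq f_!f^!\one_X\otimes M\to M$. For $f$ smooth, $\pur_f$ is the purity isomorphism combined with the Thom isomorphism of the tangent bundle. We use only the following properties, which hold for every oriented ring spectrum.
\begin{enumerate}
\item \label{F-comp}
We have $\pur_{\id}=\id$, and $\pur_{fh}=\pur_h\circ h^*\pur_f$ when $f$, $h$ and $fh$ are lci.
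\item \label{F-bc}
If $\Delta$ is Tor-independent and $f$ is lci, then $\Ex\circ g'^*\pur_f=\pur_{f'}$ as maps $f'^*g^*M\to f'^!g^*M$.
\item \label{F-thom}
For the zero section $s:Z\to N$ of a vector bundle, $\eta_s\in[\one_Z,s^!\one_N]=KH_0(N\text{ on }Z)$ is the Thom class.
\end{enumerate}
\end{recall}

\subsubsection{}
Call a map $u:f^*G_X\to G_Y$ an \emph{operation over} $f:Y\to X$. If $v$ is an operation over $h:Z\to Y$, we write $vu=v\circ h^*u$, which is an operation over $fh$. This product is associative, and $\chi_h\chi_f=\chi_{fh}$. For $f$ lci, Proposition~\ref{invertible} provides a second operation over $f$:
\[
\gamma_f=\psi_f^{-1}\circ\pur_f:f^*G_X\to G_Y.
\]
We want to show that $\gamma_f=\chi_f$. The three properties above translate as follows.

\begin{lemma}
\label{gamma}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\gamma_{\id}=\id$, and $\gamma_h\gamma_f=\gamma_{fh}$ when $f$, $h$ and $fh$ are lci.
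\item[(b)] Let $\Delta$ be a Tor-independent square of lci morphisms, with $f$ proper or $g$ smooth. Then $\chi_{g'}\gamma_f=\gamma_{f'}\chi_g$.
\item[(c)] For the zero section $s:Z\to N$ of a vector bundle, $\gamma_s=\chi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is clear. By naturality of $\pur_h$ and Recall~\ref{fundamental}\,\eqref{F-comp},
\[
\psi_{fh}\circ\gamma_h\circ h^*\gamma_f
=h^!\psi_f\circ\pur_h\circ h^*\gamma_f
=\pur_h\circ h^*(\psi_f\circ\gamma_f)=\pur_{fh}.
\]

(b) Formula~\eqref{bc} holds in both cases. Together with Recall~\ref{fundamental}\,\eqref{F-bc} and the naturality of $\pur_{f'}$, it gives
\[
\psi_{f'}\circ\chi_{g'}\circ g'^*\gamma_f
=f'^!\chi_g\circ\Ex\circ g'^*\pur_f
=f'^!\chi_g\circ\pur_{f'}
=\pur_{f'}\circ f'^*\chi_g.
\]

(c) We compare the maps $G_N\to s_*s^!G_N=\Gamma_ZG_N$ adjoint to $\psi_s\circ\chi_s$ and to $\pur_s$. The first is $s_*\psi_s\circ\tilde\chi_s$, which is multiplication by $[\cO_Z]$ by Lemma~\ref{closed}\,(2). By the definition of $\pur_s$, the second is
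\[
G_N\xrightarrow{\eta_s\otimes1}\Gamma_Z\one_N\otimes G_N\longrightarrow\Gamma_ZG_N,
\]
where the last arrow lifts the action map $\Gamma_Z\one_N\otimes G_N\to G_N$. By~\eqref{lift}, its restriction to $\Gamma_ZK\otimes_KG_N$ is the pairing of~\ref{supports}. Since $\eta_s$ is the image of $[\cO_Z]$, by Recall~\ref{fundamental}\,\eqref{F-thom} and~\ref{orientation}, the second map is also multiplication by $[\cO_Z]$.
\end{proof}

\begin{proposition}
\label{gysin}
For every lci morphism $f:Y\to X$ we have $\gamma_f=\chi_f$. Equivalently, $\pur_f=\psi_f\circ\chi_f$ as maps $f^*G_X\to f^!G_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gamma}\,(a), it suffices to treat regular closed immersions and smooth morphisms.

Let $i:Z\to X$ be a regular closed immersion with normal bundle $N$. Let $W=Bl_{Z\times0}(\A^1_X)-Bl_ZX$ be its deformation space, with projection $r:W\to X$. The fibers over $0,1\in\A^1$ give Cartesian squares
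\[
\xymatrix@=18pt{
Z \ar[r]^-{e_0} \ar[d]_-{s} & \A^1_Z \ar[d]^-{k} & Z \ar[l]_-{e_1} \ar[d]^-{i}\\
N \ar[r]_-{d_0} & W & X \ar[l]^-{d_1}
}
\]
with $rd_1=\id$ and $rk=i\pi$, where $\pi:\A^1_Z\to Z$ is the projection. Over an open $\operatorname{Spec}A\subset X$ on which $Z$ is defined by a regular sequence $a_1,\dots,a_c$, the scheme $W$ is regularly immersed in $\operatorname{Spec}A[t,x_1,\dots,x_c]$ with equations $tx_l=a_l$ (\cite[VII 1.8]{SGA6}), and $k$ is the regular immersion $x_1=\dots=x_c=0$. In particular $r$ has finite Tor-dimension. As $t$ and $t-1$ are nonzerodivisors on $W$ and on $\A^1_Z$, both squares satisfy the hypotheses of Lemma~\ref{gamma}\,(b).

Now $\gamma_k\chi_r$ is an operation over $i\pi$, that is, a map $\pi^*i^*G_X\to G_{\A^1_Z}$. Since $\chi_\pi$ is invertible and $\pi^*$ is fully faithful, we have $\gamma_k\chi_r=\chi_\pi v$ for an operation $v$ over $i$. Restricting to the two fibers and using Lemma~\ref{gamma}\,(b) and~(c), we find
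\begin{align*}
v&=\chi_{e_1}\gamma_k\chi_r=\gamma_i\chi_{d_1}\chi_r=\gamma_i,\\
v&=\chi_{e_0}\gamma_k\chi_r=\gamma_s\chi_{d_0}\chi_r=\chi_{rd_0s}=\chi_i.
\end{align*}
Hence $\gamma_i=\chi_i$.

Let $f$ be smooth. Its diagonal $\delta$ is a regular closed immersion, so $\gamma_\delta=\chi_\delta$. Applying Lemma~\ref{gamma}\,(b) to the square~\eqref{diagonal}, and then Lemma~\ref{gamma}\,(a) to $p_1\delta=\id$, we get
\[
\gamma_f=\chi_\delta\chi_{p_2}\gamma_f=\chi_\delta\gamma_{p_1}\chi_f=\gamma_\delta\gamma_{p_1}\chi_f=\chi_f.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm-shriek}. For smooth $f$, Proposition~\ref{gysin} is the comparison of $\psi_f$ with purity which is the subject of \cite[\S3.2]{Jin}.

\subsection{Comparison with the Borel-Moore theory}

\begin{recall}
\label{recall-BM}
Let $a:X\to S$ be a morphism, let $n,m\in\mathbb{Z}$, and put $l=n-2m$. The Borel-Moore groups of $\KGL$ are
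\[
\KGL^{BM}_{n,m}(X/S)=[\mathbb{S}_X(m)[n],a^!\KGL_S]_{\SH(X)}\simeq[\one_X[l],a^!\one_S]_{\cD(X)},
\]
where $\mathbb{S}_X$ is the sphere spectrum and the isomorphism comes from extension of scalars and $\beta^m$. The push-forward along a proper morphism $p:Y\to X$ is induced by the counit $\epsilon:p_*p^!a^!\one_S\to a^!\one_S$. For $f:Y\to X$ lci of relative dimension $d$, the Gysin morphism
\[
\KGL^{BM}_{n,m}(X/S)\to\KGL^{BM}_{n+2d,m+d}(Y/S)
\]
is the product with the fundamental class (\cite[Definition 3.3.2]{Deg}, \cite[\S4]{DJK}). It sends $x:\one_X[l]\to a^!\one_S$ to $f^!x\circ\eta_f[l]=\pur_f\circ f^*x$.
\end{recall}

\begin{corollary}
\label{BM}
Let $S$ be regular. For every $a:X\to S$, composition with $\psi_a$ is an isomorphism
\[
G_{n-2m}(X)\xrightarrow{\ \sim\ }\KGL^{BM}_{n,m}(X/S).
\]
These isomorphisms commute with proper push-forwards, and carry the pull-back of $G$-theory along an lci morphism to the Gysin morphism.
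\end{corollary}

\begin{proof}
We have $G_l(X)=[\one_X[l],G_X]$, and $G_S=\one_S$ by Proposition~\ref{local}. So the first claim follows from Proposition~\ref{invertible}. For $p:Y\to X$ proper,
\[
\epsilon\circ p_*\psi_{ap}=\epsilon\circ p_*p^!\psi_a\circ p_*\psi_p=\psi_a\circ\phi_p,
\]
and $\phi_p$ evaluated on $X$ is the push-forward $G(Y)\to G(X)$. For $f:Y\to X$ lci and $u:\one_X[l]\to G_X$, naturality of $\pur_f$ and Proposition~\ref{gysin} give
\[
\pur_f\circ f^*(\psi_a\circ u)=f^!\psi_a\circ\psi_f\circ\chi_f\circ f^*u=\psi_{af}\circ(\chi_f\circ f^*u).
\]
The map $\chi_f\circ f^*u$ is adjoint to $\tilde\chi_f\circ u$, so it is the pull-back of $u$ to $G_l(Y)$.
\end{proof}

\end{document}
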